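\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm,amsfonts}
\usepackage{cite}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\usepackage{dsfont}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand*\diff{\mathop{}\!\mathrm{d}}

\title{\textbf{Uniform deviation inequalities for random polytopes by induction on the sample size}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short and elementary proof of Brunel's deviation inequality for the probability mass outside the convex hull of $n$ i.i.d. points with a bounded density on a convex body of $\R^d$, $d\geq 2$. The original proof relies on Bronshtein's theorem on the metric entropy of convex bodies. Ours compares the tail probabilities at two consecutive sample sizes, and needs only two volume estimates, each proven in a few lines. The rate, the dependence on the density and the tail $e^{-x}$ are all preserved, and the constants become explicit. The same induction gives an exponential tail bound for the number of vertices.
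\end{abstract}

\section{Introduction}

How much of a convex body $K\subseteq\R^d$ is missed by the convex hull of $n$ independent random points of $K$? For uniform points in the plane, the question goes back to R\'enyi and Sulanke \cite{RenyiSulanke63,RenyiSulanke64}. In any dimension, the expected proportion of volume that is missed is largest for ellipsoids, by a theorem of Groemer \cite{Groemer74}, and it is then of order $n^{-2/(d+1)}$. B\'ar\'any and Larman \cite{BaranyLarman88} determined its order for every $K$, in terms of the small caps of $K$. The fluctuations were studied later: Reitzner \cite{Reitzner03} bounded the variance for smooth bodies, and Vu \cite{Vu05} proved concentration around the mean, with constants that depend on $K$.

Brunel obtained a bound on the entire upper tail that is uniform in $K$, first for uniform points \cite{Brunel13} and then for arbitrary bounded densities \cite{Brunel17}. The main theorem of \cite{Brunel17} reads as follows. If the points have a density $f\leq M$, supported on a convex body inside the unit ball, then the probability mass $Z_n$ outside their convex hull satisfies
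\begin{equation}\label{BrunelIneq}
\PP\left[n\left(Z_n-C_1(M+1)n^{-2/(d+1)}\right)>x\right]\leq C_2e^{-x},\quad \forall n\geq 1,\ \forall x\geq 0,
\end{equation}
where $C_1$ and $C_2$ depend on $d$ only. The proof, which builds on \cite{KST} and is surveyed in \cite{Brunel18}, is a union bound over a $\delta$-net of the class of all convex bodies in the unit ball. Its difficult ingredient is Bronshtein's theorem \cite{Bronshtein76}, which provides such a net with $\exp(O(\delta^{-(d-1)/2}))$ elements. Approximating each body by a polytope and rounding the vertices to a grid is not enough for this purpose, since it leaves a factor $\ln(1/\delta)$ in the exponent. We know of no earlier proof of \eqref{BrunelIneq} that avoids this entropy bound.

In this note, we prove \eqref{BrunelIneq} with no net of convex bodies, no approximation theorem and no union bound. Among any $k$ points of the unit ball, only a fraction of order $k^{-2/(d+1)}$ can be farther than $k^{-2/(d+1)}$ from the convex hull of the others. By symmetry, the last sample point is unlikely to be one of them, \textit{even conditionally on the rare event $\{Z_k>\varepsilon\}$}. So, on that event, it typically falls in a thin neighborhood of the previous hull, a set whose mass is hardly more than $1-\varepsilon$. Each new point therefore multiplies the tail probability by at most $\exp(-\varepsilon+O(k^{-2/(d+1)}))$, and the product of these factors is \eqref{BrunelIneq}.

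The ingredients have a history. Using the symmetry between the last point and the others is the idea behind Efron's identity \cite{Efron1965} and behind backwards analysis in computational geometry \cite{Seidel93}. The geometric fact, Lemma \ref{LemmaFew} below, is not new: up to its constant, it follows from the approximation theorem of Bronshtein and Ivanov \cite{BronshteinIvanov75}, and Reisner, Sch\"utt and Werner \cite{RSW01} showed that most vertices of a polytope can be dropped at a small cost. We prove it directly by following normals to an enclosing sphere, a device of \cite{Dudley74,BronshteinIvanov75}; see \cite[Lemma 2.4]{ANW21} for a similar packing argument. Closest in spirit is the work of Bonnet, Calka and Reitzner \cite{BCR18}, who turn the results of \cite{RSW01} into a recurrence for the probability that the typical cell of a Poisson hyperplane tessellation has $k$ facets. What we add is a recurrence in the sample size for the tail probability itself.

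\section{Notation and statement of the problem}

Throughout, $d\geq 2$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the Euclidean norm and scalar product, and $|G|$ for the volume of a measurable set $G\subseteq\R^d$. The closed unit ball of $\R^p$ is $B_p$ and its $p$-dimensional volume is $\beta_p$. For $\delta>0$, the set $G^\delta$ consists of the points at distance at most $\delta$ from $G$.

Let $X_1,X_2,\ldots$ be independent points with common law $\mu$, whose density $f$ is supported on a convex body $K$. As in \cite{Brunel17}, $\hat K_n$ is the convex hull of $X_1,\ldots,X_n$, $R_n$ is its number of vertices, and the quantity $Z_n$ of the introduction is written
$$d_f(K,\hat K_n)=\int_{K\setminus\hat K_n}f(x)\diff x=1-\mu(\hat K_n).$$
A subscript $K$ on $\PP$ or $\E$ indicates that $\mu$ is uniform on $K$.

Given points $x_1,\ldots,x_k$, with $k\geq 2$, we call an index $i$ \textit{$\delta$-isolated} if the distance from $x_i$ to the convex hull of $\{x_j:j\neq i\}$ is larger than $\delta$.

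Inequality \eqref{BrunelIneq} is proven in Section \ref{Sec:Gen}, from two lemmas that are established in the appendix. Sections \ref{Sec:Vert} and \ref{Sec:Unif} contain complements on the number of vertices and on uniform distributions, which play no role in that proof.

\section{Deviation inequality for the weighted missing volume}\label{Sec:Gen}

The next theorem implies \eqref{BrunelIneq}, with $C_1=3\max(1,2^{10}d\beta_{d-1})$ and $C_2=1$.

\begin{theorem}\label{MainTheorem}
Suppose that $K\subseteq B_d$ and that $f\leq M$ almost everywhere, and set $L=2^{10}d\beta_{d-1}M$. Then, for all $n\geq 1$,
$$\PP\left[n\left(d_f(K,\hat K_n)-3(L+1)n^{-2/(d+1)}\right)>x\right]\leq e^{-x},\quad\forall x\geq 0.$$
\end{theorem}

\begin{proof}
We use two deterministic estimates, valid for all $\delta>0$.

\begin{lemma}\label{LemmaFew}
For any $k\geq 2$ and any $x_1,\ldots,x_k\in B_d$, at most $2d(8/\delta)^{(d-1)/2}$ indices are $\delta$-isolated.
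\end{lemma}

\begin{lemma}\label{LemmaThin}
For any nonempty compact convex set $G\subseteq\R^d$, we have $|(G^\delta\setminus G)\cap B_d|\leq 2d\beta_{d-1}\delta$.
\end{lemma}

For $k\geq 1$, set $t_k=k^{-2/(d+1)}$ and $\delta_k=512\,t_k$. For $k\geq 2$, let $N_k$ be the number of $\delta_k$-isolated indices of $X_1,\ldots,X_k$, and let $U_k=(\hat K_{k-1})^{\delta_k}$. Thus, the index $k$ is $\delta_k$-isolated exactly when $X_k\notin U_k$. Since $t_k^{-(d-1)/2}=kt_k$ and $2d\cdot 8^{-(d-1)}\leq 1/2$, the two lemmas give, almost surely,
\begin{equation}\label{Geometry}
\frac{N_k}{k}\leq\frac{t_k}{2}\qquad\mbox{and}\qquad\mu(U_k\setminus\hat K_{k-1})\leq Lt_k.
\end{equation}

Fix $\varepsilon\in(0,1)$, and let $A_k=\{\mu(\hat K_k)<1-\varepsilon\}$ and $p_k=\PP[A_k]$. Let $k\geq 2$. The event $A_k$ does not depend on the order of $X_1,\ldots,X_k$, so all $k$ indices are equally likely to be $\delta_k$-isolated on it:
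\begin{equation}\label{Far}
\PP[A_k,\ X_k\notin U_k]=\E\left[\mathds 1_{A_k}\frac{N_k}{k}\right]\leq\frac{t_k}{2}\,p_k.
\end{equation}
Next, $A_k\subseteq A_{k-1}$ because the hull grows. Both $A_{k-1}$ and $U_k$ are determined by $X_1,\ldots,X_{k-1}$, which are independent of $X_k$. Hence,
\begin{equation}\label{Near}
\PP[A_k,\ X_k\in U_k]\leq\E\left[\mathds 1_{A_{k-1}}\mu(U_k)\right]\leq(1-\varepsilon+Lt_k)\,p_{k-1}.
\end{equation}
The sum of \eqref{Far} and \eqref{Near} is $(1-t_k/2)\,p_k\leq(1-\varepsilon+Lt_k)\,p_{k-1}$. As $1-t/2\geq e^{-t}$ for $t\in[0,1]$ and $1+u\leq e^u$ for $u\in\R$, we get
$$p_k\leq e^{-\varepsilon+(L+1)t_k}\,p_{k-1}.$$
Moreover, $p_1\leq 1\leq e^{-\varepsilon+(L+1)t_1}$, and
\begin{equation}\label{Sum}
\sum_{k=1}^n t_k\leq\int_0^n s^{-2/(d+1)}\diff s=\frac{d+1}{d-1}\,nt_n\leq 3nt_n.
\end{equation}
By induction, therefore,
$$\PP\left[d_f(K,\hat K_n)>\varepsilon\right]=p_n\leq e^{-n\varepsilon+3(L+1)nt_n}.$$
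For $\varepsilon\geq 1$, the probability on the left is zero and the bound remains true. Take $\varepsilon=3(L+1)t_n+x/n$.
\end{proof}

\begin{remark}
It matters that the width $\delta_k$ changes with $k$. With a single width, Lemma \ref{LemmaFew} would give the same integer bound $N$ at every step, and the factors $(1-N/k)^{-1}$, $N<k\leq n$, would multiply to $\binom nN$. This would cost a logarithm in the rate.
\end{remark}

The moment bounds of \cite{Brunel17} follow, with explicit constants.

\begin{corollary}\label{MainCor}
For $q>0$, let $\gamma_q=\int_0^\infty(1+x)^qe^{-x}\diff x$. In the setting of Theorem \ref{MainTheorem},
$$\E\left[d_f(K,\hat K_n)^q\right]\leq\gamma_q\,3^q(L+1)^q\,n^{-2q/(d+1)}.$$
\end{corollary}

\begin{proof}
Let $Y=n\,d_f(K,\hat K_n)$ and $a=3(L+1)nt_n\geq 1$. For all $x\geq 0$, $\PP[Y/a>1+x]\leq\PP[Y>a+x]\leq e^{-x}$. So $Y/a$ is stochastically dominated by one plus a standard exponential variable, and $\E[Y^q]\leq\gamma_qa^q$.
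\end{proof}

\section{Deviation inequality for the number of vertices}\label{Sec:Vert}

In \cite[Theorem 3]{Brunel17}, the moments of $R_n$ are bounded by combining \eqref{BrunelIneq} with an extension of Efron's identity. Our induction applies to $R_n$ directly, and it controls an exponential moment.

\begin{theorem}\label{ThmVertices}
In the setting of Theorem \ref{MainTheorem},
$$\PP\left[R_n>3(eL+1)n^{\frac{d-1}{d+1}}+x\right]\leq e^{-x},\quad\forall x\geq 0,$$
and $\E[R_n^q]\leq\gamma_q\,3^q(eL+1)^q\,n^{\frac{q(d-1)}{d+1}}$ for all $q>0$.
\end{theorem}

\begin{proof}
Let $m_k=\E[e^{R_k}]$, which is at most $e^k$, and let $k\geq 2$. Since $R_k$ is a symmetric function of $X_1,\ldots,X_k$, the argument for \eqref{Far} gives $\E[e^{R_k}\mathds 1_{X_k\notin U_k}]\leq t_km_k/2$. Since $R_k\leq R_{k-1}+\mathds 1_{X_k\notin\hat K_{k-1}}$, conditioning on $X_1,\ldots,X_{k-1}$ and using \eqref{Geometry} gives
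\begin{align*}
\E\left[e^{R_k}\mathds 1_{X_k\in U_k}\right] & \leq\E\left[e^{R_{k-1}}\left(\mu(\hat K_{k-1})+e\,\mu(U_k\setminus\hat K_{k-1})\right)\right]\\
& \leq(1+eLt_k)\,m_{k-1}.
\end{align*}
As before, it follows that $m_k\leq e^{(eL+1)t_k}m_{k-1}$. Also, $m_1=e\leq e^{(eL+1)t_1}$, so $m_n\leq e^{3(eL+1)nt_n}$ by \eqref{Sum}. Markov's inequality proves the tail bound, and the moments are handled as in Corollary \ref{MainCor}.
\end{proof}

\section{The uniform case}\label{Sec:Unif}

For uniform points in an arbitrary convex body, \cite[Theorem 4]{Brunel17} is deduced from \eqref{BrunelIneq} by means of John's ellipsoid, and its constants are at least exponential in $d$. Remark 3 of that paper points out another route, a reduction to the ball. Combined with the explicit constants of Theorem \ref{MainTheorem}, it gives a polynomial dependence on the dimension.

\begin{theorem}\label{ThmUnif}
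For every convex body $K\subseteq\R^d$ and all $n\geq 1$,
$$\PP_K\left[n\left(\frac{|K\setminus\hat K_n|}{|K|}-1600\,d^{3/2}n^{-2/(d+1)}\right)>x\right]\leq e^{-x},\quad\forall x\geq 0.$$
\end{theorem}

\begin{proof}
We use the following result of Giannopoulos and Tsolomitis \cite[Theorem 3.6]{GT03}: if $n\geq d+1$ and $\phi:[0,\infty)\to[0,\infty)$ is continuous and increasing, then a ball minimizes $\E_K[\phi(|\hat K_n|)]$ among convex bodies $K$ of volume one. For $n\leq d$, this holds trivially, because $|\hat K_n|=0$. The indicator function of $[s,\infty)$ is a bounded pointwise limit of such functions $\phi$. By dominated convergence and scaling, the probability to be bounded is thus largest for $K=B_d$.

For the ball, we apply Theorem \ref{MainTheorem} with $M=1/\beta_d$. Log-convexity of the Gamma function gives $\Gamma(s+1/2)\leq\sqrt s\,\Gamma(s)$, so
$$\frac{\beta_{d-1}}{\beta_d}=\frac{\Gamma(d/2+1)}{\sqrt\pi\,\Gamma((d+1)/2)}\leq\sqrt{\frac{d+1}{2\pi}}\leq\frac{\sqrt d}{2}.$$
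Hence, $3(L+1)\leq 1536\,d^{3/2}+3\leq 1600\,d^{3/2}$.
\end{proof}

\section{Appendix: Proofs of the two lemmas}

\paragraph{Proof of Lemma \ref{LemmaFew}:}

Let $I$ be the set of $\delta$-isolated indices and $N$ its cardinality. We may assume that $\delta<2$, since otherwise $I$ is empty. For $i\in I$, let $u_i$ be the unit vector pointing to $x_i$ from its nearest point in the convex hull of $\{x_j:j\neq i\}$. Then,
$$\langle u_i,x_i-x_j\rangle>\delta,\quad\forall j\neq i.$$
The ray from $x_i$ in the direction $u_i$ meets the sphere $\{\|y\|=2\}$ at a point $y_i=x_i+s_iu_i$, with $s_i\geq 1$. For distinct $i,j\in I$, the inequality $\|a+b\|^2\geq 4\langle a,b\rangle$, with $a=s_iu_i-s_ju_j$ and $b=x_i-x_j$, gives
$$\|y_i-y_j\|^2\geq 4s_i\langle u_i,x_i-x_j\rangle+4s_j\langle u_j,x_j-x_i\rangle>8\delta.$$
So the balls of radius $r=\sqrt{2\delta}<2$ centered at the points $y_i$, $i\in I$, are disjoint. They lie in the shell $\{2-r\leq\|y\|\leq 2+r\}$, and comparing volumes yields
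$$Nr^d\leq(2+r)^d-(2-r)^d\leq 2r\cdot d\,4^{d-1}.$$
That is, $N\leq 2d(4/r)^{d-1}=2d(8/\delta)^{(d-1)/2}$. \hfill $\square$

\paragraph{Proof of Lemma \ref{LemmaThin}:}

Estimates of this kind are usually read off Steiner's formula, as in \cite{Brunel17}, but Fubini's theorem is enough. Let $e_1,\ldots,e_d$ be the canonical basis, and thicken $G$ in one direction at a time: $G_0=G$ and $G_j=G_{j-1}+[-\delta e_j,\delta e_j]$ for $j=1,\ldots,d$. These sets are compact and convex, and $G^\delta\subseteq G+[-\delta,\delta]^d=G_d$.

A line parallel to $e_j$ either misses both $G_{j-1}$ and $G_j$, or meets $G_{j-1}$ in a segment and $G_j$ in the same segment extended by $\delta$ at each end. So it meets $G_j\setminus G_{j-1}$ in a set of length at most $2\delta$. Integrating over those lines that meet $B_d$, we get $|(G_j\setminus G_{j-1})\cap B_d|\leq 2\delta\beta_{d-1}$. It remains to sum over $j$. \hfill $\square$

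\end{document}
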